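\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ch}{ch}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cX{{\mathcal X}}
\def\fK{{\mathfrak K}}
\def\fT{{\mathfrak T}}
\def\mF{{\mathbb F}}

\begin{document}

\title[Computing the $2$-closure from the $2$-orbits]{On computing the $2$-closure of a permutation group from its $2$-orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $2$-closure of a supersolvable permutation group can be found in polynomial time from the $2$-orbits alone, with no element of the group given. The same holds for every solvable group whose primitive sections have prime degree or odd order. This yields a polynomial-time isomorphism test for the corresponding schurian coherent configurations.
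\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. The orbits of $G$ on $\Omega^2$, called its \emph{$2$-orbits}, form the \emph{coherent configuration} of $G$, and the configurations obtained in this way are said to be \emph{schurian}. The permutations preserving every $2$-orbit form the \emph{$2$-closure} $G^{(2)}$. This group, and its analogue $G^{(m)}$ for $m$-tuples, go back to Wielandt~\cite{Wie}.

There are two computational problems here. In the first, $G$ is given by generators. Polynomial-time algorithms were constructed for the $2$-closures of nilpotent, odd order and supersolvable groups \cite{P94,EP01,PV20}, and by Ponomarenko and Vasil'ev for the $m$-closures of solvable groups with $m\ge3$~\cite{PV23}. In the second problem, only the $2$-orbits are given. This is the problem that arises in graph isomorphism testing, where the Weisfeiler--Leman algorithm supplies a coherent configuration but no automorphisms. General methods solve it in quasipolynomial time \cite{Bab}, with the bound $n^{O(\log n)}$ in~\cite{HJ}. Polynomial time was achieved for groups with a regular cyclic subgroup~\cite{EP04} and, in the work closest to ours, for groups of odd order~\cite{P13}.

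A \emph{primitive section} of $G$ is the group induced by the stabilizer of a block $B$ on the images, inside $B$, of a maximal proper subblock. The method of~\cite{P13} finds the $2$-closure of each primitive section separately. It cannot work when a section is $2$-transitive, since the $2$-orbits of that section carry no information. For example, let $p$ be an odd prime, and let the supersolvable group of all invertible maps $(x,y)\mapsto(ax+b,\,a'y+b'x+b'')$ act on the points and nonvertical lines of $\mF_p^2$. This group is $2$-closed, although each of its two constituents has $2$-closure $\sym(p)\wr\sym(p)$. In general one has to recover the affine structure of a section from its interaction with the rest of the configuration, or else show that any structure will do. We solve this problem for sections of prime degree.

\begin{theorem}\label{main}
Let $G$ be a solvable permutation group of degree $n$, each primitive section of which has prime degree or odd order. Given only the $2$-orbits of $G$, one can find generators of $G^{(2)}$ in time $\poly(n)$.
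\end{theorem}

The theorem covers all supersolvable groups, all groups of odd order, all solvable groups with orbits of square-free length, and imprimitive wreath products of such groups. In particular, it contains the closure algorithms of \cite{P94,EP01,P13,PV20}.

\begin{corollary}\label{iso}
Let $X$ be an arc-colored graph whose Weisfeiler--Leman closure is the coherent configuration of a group as in Theorem~{\rm\ref{main}}. Then in polynomial time one can find the automorphism group of $X$ and test whether $X$ is isomorphic to any given graph.
\end{corollary}

Both statements are proved in Section~\ref{final}. We do not settle the problem for all solvable groups; the remaining obstacle is described there.

As in \cite{P13,PV20}, we intersect the closure with an iterated wreath product by the method of Luks. The new part is the construction of this product without the group. In Section~\ref{link}, the sections of large prime degree are collected into classes on which $G$ acts diagonally. In Section~\ref{swap}, we show that for a suitable class one can either find its affine structure or lift all its transpositions. The lifts are first constructed on the sets where several classes overlap, and there are only polynomially many such sets. The classification of finite simple groups enters through \cite{BCP} and the maximality of $\AGL(1,p)$ in $\sym(p)$.

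We use \cite{DM} for permutation groups and \cite{Ser} for standard algorithms. All algorithms are deterministic, and subscripts such as in $G_{L,y}$ denote setwise stabilizers.

\section{The cycle problem}\label{cyc}

Fix an integer $d\ge7$ such that neither $d+1$ nor $d+2$ is prime. The degrees of our polynomial bounds may depend on $d$. Let $\Gamma_d$ be the class of groups whose nonabelian composition factors embed in $\sym(d)$. It is closed under subgroups, quotients and extensions, and its primitive members have polynomially bounded order~\cite{BCP}. Given a coset of a $\Gamma_d$-group, one can find in polynomial time its intersection with any permutation group, and its elements taking one given set, or colored digraph, to another \cite{L82,BL,L93}. We need the following variant of Miller's algorithm for hypergraphs~\cite{Mil}.

\begin{lemma}\label{cosets}
Let $P=\prod_{v\in V}P_v$, where the groups $P_v$ are listed explicitly, and let $B\le P$. Let $\Gamma\in\Gamma_d$ act on the disjoint union of the sets $P_v$, permuting these sets, and assume that its induced action on $P$ permutes the right cosets of $B$. Given two sets $\cX,\cX'$ of such cosets, the elements of $\Gamma$ taking $\cX$ to $\cX'$ can be found in polynomial time.
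\end{lemma}
\begin{proof}
For $U\subseteq V$, let $B_U$ and $\cX_U$ denote the projections to the coordinates in $U$. Say that $\gamma\in\Gamma$ is \emph{correct} on $U$ if $(\cX_U)^\gamma=\cX'_{U^\gamma}$. This property passes to subsets of~$U$. Suppose that all elements of a coset $\Gamma'\gamma$ are correct on $U$, and that $U$ and $U'$ are disjoint and $\Gamma'$-invariant. We find the elements that are correct on $U\cup U'$; they form a coset or the empty set.

If $U'=\{v\}$, then $\Gamma'$ acts on the cosets of $B_{U\cup U'}$ lying over members of $\cX_U$. There are at most $|\cX||P_v|$ of them, and we have to take one set of them to another. This is done by Luks's algorithm. If $\Gamma'$ is intransitive on $U'$, we treat its orbits in turn, moving each into $U$. Otherwise $\Gamma'$ acts primitively on some system of $k\ge2$ blocks in $U'$, with kernel of index $k^{O(1)}$. For each coset of the kernel we treat the $k$ blocks in turn. Thus an instance with $|U'|=m$ gives $k^{O(1)}$ instances with $|U'|=m/k$, and the running time is polynomial.
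\end{proof}

With $B=1$ and $|P_v|=2$, the lemma transports hypergraphs. Applying it first to all hyperedges, and then to the action on them, one also transports families of hypergraphs. We refer to all these procedures as the \emph{$\Gamma_d$-algorithms}.

A prime $p$ is \emph{large} if $p>d$; then $p-2>d$. A \emph{cycle} on a set $A$ of size $p$ is a regular subgroup $C\le\sym(A)$. Its normalizer is a copy of $\AGL(1,p)$, every subgroup of which either contains $C$ or is cyclic and fixes a point. A solvable transitive group on $A$ contains a unique cycle. By Burnside's theorem, a nonsolvable one is $2$-transitive and has a simple socle of order divisible by~$p$. Finally, $\AGL(1,p)$ is maximal in $\sym(p)$ for $p\ge5$, see \cite[Lemma~3.1]{PV20}. The \emph{cycle problem} is to find an unknown cycle from data invariant under its normalizer.

\begin{lemma}\label{find}
Let $C$ be a cycle on a set $A$ of large prime size $p$, and let $H$ be its normalizer. Then $C$ can be found in polynomial time from any of the following:
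\begin{enumerate}
\item[(i)] an $H$-equivariant family of partitions $\pi_a$ of $A\setminus\{a\}$, $a\in A$, each having more than one and fewer than $p-1$ classes;
\item[(ii)] an $H$-equivariant family of $\Gamma_d$-groups $P_a$ with $H_a\le P_a\le\sym(A)_a$;
\item[(iii)] a group $I\ge C$ that belongs to $\Gamma_d$, or that is normalized by $H$ and does not contain $\alt(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For the analysis identify $A$ with $\mF_p$. The classes of $\pi_a$ are the sets $a+tM$ for a subgroup $1<M<\mF_p^\times$. Whenever $b,b'$ lie in one class of $\pi_a$, join $(a,b)$ with $(a,b')$, and $(b,a)$ with $(b',a)$. These moves preserve the difference modulo $M$. For $1\ne m\in M$, two of them translate $(a,a+1)$ by $m-1$. So the connected components are the relations $\{(a,b):b-a\in tM\}$. Such a relation is a circulant digraph, and a cycle in its automorphism group can be found by \cite{MT,EP04}. That group is not $2$-transitive, so the cycle is $C$.

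(ii) The group $H_a$ is cyclic and regular on $A\setminus\{a\}$. Hence $P_a$ has at most one block system on this set for each block size. If $P_a$ is imprimitive, we take the smallest nontrivial blocks and apply (i). Otherwise $P_a$ has polynomial order. The permutations $g$ satisfying $(P_a)^g=P_{a^g}$ for all $a$ form a group containing $H$. It is not $\sym(A)$, because $P_a$ is not normal in $\sym(A)_a$. So it equals $H$. Fix $a\ne b$. Since $H=\langle H_a,H_b\rangle$, we find $H$ by trying all pairs in $P_a\times P_b$ as generators.

(iii) In the first case $I$ is solvable by Burnside's theorem. In the second, $I$ is not normal in $\sym(A)$, so $IH\ne\sym(A)$ and $I\le H$. In both cases $C$ is the Sylow $p$-subgroup of $I$.
\end{proof}

\section{The linking problem}\label{link}

Call a class $\fT$ of primitive groups \emph{tame} if the $2$-closures of its members belong to $\Gamma_d$ for some $d$, and the color-preserving bijections between the colored $2$-orbits of any two members can be listed in polynomial time. We choose $d$ as in Section~\ref{cyc} and add to $\fT$ all primitive groups of degree at most $d$. Let $\fK(\fT)$ consist of the permutation groups each primitive section of which lies in $\fT$ or is solvable of prime degree.

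In this section and the next, $G\in\fK(\fT)$ has degree $n$, and the only input is a coloring $c$ of $\Omega^2$ whose classes are the $2$-orbits of $G$. Every $G$-invariant binary relation is a union of color classes. Hence we can find a maximal chain of block systems in each orbit, and list the conjugates of any block. We also know the $G$-orbits on pairs of blocks, points included. Indeed, if $B_1,B_1'$ are conjugates of blocks $B,B'$, then $(B,B')$ and $(B_1,B_1')$ are conjugate if and only if $B\times B'$ and $B_1\times B_1'$ have a color in common.

The blocks of the chosen chains are the nodes of a tree with leaf set $\Omega$, once a root is added whose children are the orbits. Write $\ch(v)$ for the set of children of $v$. An inner node other than the root is \emph{large} if $|\ch(v)|$ is a large prime, and \emph{tame} otherwise. For a large node $v$, the group induced by $G_v$ on $\ch(v)$ is solvable. Its cycle $C_v$ is the \emph{true} cycle of $v$.

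Let $\cC$ assign cycles to a $G$-invariant set of large nodes. For conjugate nodes $v,v'$, a bijection $\ch(v)\to\ch(v')$ is \emph{allowed} in the following cases: the nodes are tame and it preserves the $G$-orbits of pairs; the nodes have cycles in $\cC$ and it takes one to the other; or the nodes are large and have no cycles. At the root only the identity is allowed. Let $W(\cC)$ be the group of tree automorphisms that induce allowed maps everywhere.

A bijection between subsets of $\Omega$ is \emph{$\cC$-admissible} if it is a restriction of an element of $W(\cC)$. Equivalently, it respects the tree, and each partial map of children that it induces extends to an allowed map. If $\cC$ is defined on all large nodes, then $W(\cC)$ is an explicitly known direct product of iterated wreath products and belongs to $\Gamma_d$. In that case the $\Gamma_d$-algorithms apply to admissible bijections.

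A \emph{linking} consists of the following data:
\begin{enumerate}
\item[(a)] a $G$-invariant set of large nodes, called \emph{solved}, with their true cycles;
\item[(b)] a partition of the other large nodes, called \emph{open}, into \emph{classes};
\item[(c)] for each class $\sigma$, a set $A_\sigma$ of \emph{labels} and bijections $\ch(v)\to A_\sigma$, $v\in\sigma$, which take all the $C_v$ to one (unknown) cycle $C_\sigma$.
\end{enumerate}
We require that $G$ permute the classes and preserve equality of labels within a class. This is a counterpart of the plain bijections of \cite{PV20}. Initially no node is solved and all classes are singletons. To \emph{improve} a linking is to find one with fewer classes. For instance, finding $C_\sigma$ for a whole $G$-orbit of classes improves it.

Distinct nodes of a class are disjoint: if $u$ were below $v$, then $G_u$ would fix a label and yet be transitive on the labels. Let $\Omega_\sigma$ be the union of the nodes of $\sigma$. Each $x\in\Omega_\sigma$ has a label $\lambda_\sigma(x)$, and $G_x$ fixes both $\sigma$ and this label. Each point lies in at most $\log_2n$ of the sets $\Omega_\sigma$.

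A \emph{$\sigma$-block} is a block $L$ of $G$ that lies in a node of $\sigma$ and meets all its children. Its parts $L_a=\{x\in L:\lambda_\sigma(x)=a\}$ are blocks, so the orbits of $G_{L,w}$ on $A_\sigma$ can be computed for every node $w$. We call $L$ \emph{good} if
\begin{equation}\label{good}
G_{L,y}\ \text{ is transitive on }\
\begin{cases}
A_\sigma&\text{for all }y\notin\Omega_\sigma,\\
A_\sigma\setminus\{\lambda_\sigma(y)\}&\text{for all }y\in\Omega_\sigma.
\end{cases}
\end{equation}
Taking $y\in L$, we see that $G_L$ then induces the whole normalizer of $C_\sigma$.

\begin{lemma}\label{bad}
Given a $\sigma$-block that is not good, one can improve the linking in polynomial time.
\end{lemma}
\begin{proof}
Let \eqref{good} fail for $(L,y)$. Everything below is done for all conjugates of this pair. Put $p=|A_\sigma|$, and let $H$ be the normalizer of $C_\sigma$. The group $G_{L,y}$ fixes a label and induces on $A_\sigma$ a cyclic group, of order $m$ say.

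If $m=1$, then for $g\in G_L$ the label $a^g$ is the only $b$ for which $(L_b,y^g)$ is conjugate to $(L_a,y)$. So the orbit of $y$ under $G_L$ yields the group induced by $G_L$, and hence $C_\sigma$. If $1<m<p-1$, then the orbits of the groups $G_{L,y^g}$, $g\in G_L$, give the data for Lemma~\ref{find}(i).

Let $m=p-1$, so that $y\notin\Omega_\sigma$. Let $w$ be the lowest ancestor of $y$ for which $Q=G_{L,w}$ is transitive on $A_\sigma$. Then $w$ is not the root, and $Q$ induces $H$. Let $O\subseteq\ch(w)$ be the $Q$-orbit of the child containing $y$. For $u\in O$, the group $G_{L,u}$ fixes exactly one label $f(u)$. We can compute the $Q$-equivariant surjection $f:O\to A_\sigma$. If $w$ is tame or solved, then the allowed permutations of $\ch(w)$ that preserve $O$ and permute the fibers of $f$ induce a $\Gamma_d$-group containing $C_\sigma$, and Lemma~\ref{find}(iii) applies.

Let $w$ be open. The group induced by $Q$ on $\ch(w)$ lies in some $\AGL(1,\ell)$ and maps onto $H$. Its proper quotients are abelian, so it is isomorphic to $H$. Hence $\ell=p$, $O=\ch(w)$, and $f$ is a bijection taking $C_w$ to $C_\sigma$. Note that $w\notin\sigma$. The conjugates of $f$ are the edges of a $G$-invariant graph on the classes. Composing them along closed walks at $\sigma$ gives a subgroup of $H$ normalized by $C_\sigma$. If this subgroup is nontrivial, then it is transitive and yields $C_\sigma$. If it is trivial, we merge the classes in each component of the graph, identifying labels along the edges.
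\end{proof}

Write $\tau\prec\sigma$ if $\Omega_\tau\subseteq\Omega_\sigma$ and $\lambda_\sigma$ is constant on $\Omega_\tau$. This relation is transitive and implies $|\Omega_\tau|<|\Omega_\sigma|$.

Let $x$ lie in a node $v\in\sigma$. Let $u_1,\dots,u_k$ be, from the top down, the open ancestors of $x$ below $v$ whose classes $\tau_1,\dots,\tau_k$ satisfy $\tau_i\not\prec\sigma$. Put $L^0=v$. Let $L^i$ consist of the points of $L^{i-1}$ whose ancestor at the depth of $u_i$ belongs to $\tau_i$ and whose $\tau_i$-label is $\lambda_{\tau_i}(x)$. Each $L^i$ is a class of a $G$-invariant equivalence relation, and so is a block. We call $L^k$ the \emph{$\sigma$-line} through $x$. As $G_v$ is transitive on $v$, the depths of the $u_i$ do not depend on $x\in v$. So the $\sigma$-lines partition $\Omega_\sigma$. The definition and the transitivity of $\prec$ give two further properties.
\begin{enumerate}
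\item[(L1)] If $\tau\ne\sigma$, $\tau\not\prec\sigma$, and $\Omega_\tau$ meets a $\sigma$-line $L$, then $L\subseteq\Omega_\tau$, and both $\lambda_\tau$ and the depth of the ancestor in $\tau$ are constant on $L$. In particular, $G_L\le G_\tau$.
\item[(L2)] If $\rho\prec\sigma$, then every $\rho$-line lies in a $\sigma$-line.
\end{enumerate}
A linking is \emph{stable} if every $\sigma$-line is a good $\sigma$-block for every class $\sigma$.

\begin{lemma}\label{stable}
In polynomial time one can either improve a given linking or verify that it is stable.
\end{lemma}
\begin{proof}
Clearly $L^0$ is a $\sigma$-block. By Lemma~\ref{bad}, it suffices to show that if $L^{i-1}$ is a good $\sigma$-block, then all $\sigma$-labels occur in $L^i$. Put $a=\lambda_\sigma(x)$. Since $\tau_i\not\prec\sigma$, some $y\in\Omega_{\tau_i}$ is outside $\Omega_\sigma$ or has a $\sigma$-label other than $a$. By \eqref{good}, some $g\in G_{L^{i-1},y}$ moves $a$. This element fixes $\tau_i$, and $u_i\subseteq L^{i-1}$. So $u_i^g$ is a node of $\tau_i$ inside $L^{i-1}$, and one of its children lies in $L^i$. Thus $a$ and $a^g$ occur in $L^i$. Finally, $G_x$ preserves $L^i$ and is transitive on $A_\sigma\setminus\{a\}$ by \eqref{good}.
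\end{proof}

\section{The swapping problem}\label{swap}

Fix a stable linking, and let $\cC_0$ consist of the cycles of the solved nodes. Choose an arbitrary cycle on each set $A_\sigma$. These \emph{chosen} cycles extend $\cC_0$ to an assignment $\cC$ on all large nodes.

For a set $S$ of classes put
$$
D_S=\bigcap_{\tau\in S}\Omega_\tau,\qquad G_S=\bigcap_{\tau\in S}G_\tau,
$$
where $D_\varnothing=\Omega$ and $G_\varnothing=G$. A class $\sigma$ \emph{meets} $D_S$ if $\Omega_\sigma$ does. It is \emph{active} for $S$ if, in addition, $\sigma\notin S$ and no $\tau\in S$ satisfies $\tau\prec\sigma$. In this case, by (L1), each $\sigma$-line $L$ meeting $D_S$ lies in $D_S$, and $G_L\le G_S$. Moreover, each $\rho\prec\sigma$ meeting $D_S$ is active as well. An inactive class outside $S$ has at most one label in $D_S$.

Let $\sigma$ be active, and let $a,b$ be distinct labels. A \emph{swap} of $a$ and $b$ is a $\cC_0$-admissible permutation of $D_S$ that preserves $c$ and each $\sigma$-line in $D_S$, interchanges the points labeled $a$ with those labeled $b$, and fixes all other points. We call $\sigma$ \emph{free} on $D_S$ if all pairs of its labels have swaps. The next lemma shows that the cycles of free classes may be chosen at will.

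\begin{lemma}\label{adjust}
Let $\cF$ be a set of classes free on $D_S$ that contains, with each $\tau$, all classes $\rho\prec\tau$ meeting $D_S$. Fix one swap for each class in $\cF$ and each pair of its labels. Then any family of cycles on the sets $A_\tau$, $\tau\in\cF$, is taken to any other by a product of these swaps.
\end{lemma}
\begin{proof}
Equality of the classes of the ancestors of two points at given depths is a $G$-invariant binary relation, and so is equality of the corresponding labels. Hence a swap for $\tau$ permutes the classes meeting $D_S$, together with their labels occurring in $D_S$. It induces a transposition on $A_\tau$. By (L1), it fixes every other class $\rho\not\prec\tau$ and its labels. We can therefore correct the cycles one at a time, in nonincreasing order of $|\Omega_\tau|$, without disturbing those already corrected.
\end{proof}

\begin{theorem}\label{step}
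Let $\sigma$ be active for $S$, and put $S'=S\cup\{\sigma\}$. Assume that
\begin{enumerate}
\item[(i)] every class $\rho\prec\sigma$ meeting $D_S$ is free on $D_S$;
\item[(ii)] every class active for $S'$ is free on $D_{S'}$.
\end{enumerate}
Then in time $\poly(n)$ one can find either $C_\sigma$, or swaps on $D_S$ for all pairs of labels of~$\sigma$.
\end{theorem}
\begin{proof}
Put $A=A_\sigma$, $p=|A|$ and $C=C_\sigma$, and let $H$ be the normalizer of $C$. Put $Z=D_{S'}$ and $\Theta=D_S\setminus Z$, and let $Z_a$ be the set of points of $Z$ with label $a$. For $x,x'\in Z$, write $x\approx x'$ if they lie on one $\sigma$-line and $c(x,y)=c(x',y)$ for all $y\in\Theta$. A partition of $Z$, or of a $\sigma$-line, is \emph{transversal} if all labels occur in each of its classes. We remove three obstructions to the existence of swaps.\smallskip

{\bf Claim 1.} {\it If $\approx$ is not transversal, then $C$ can be found in polynomial time.}

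\begin{proof}
Take a $\sigma$-line $L\subseteq Z$ on which $\approx$ is not transversal. For a node $w$, let $\Pi_w$ be the partition of $L$ by the tuples $(c(x,y))_{y\in w\cap\Theta}$. For a leaf $y\in\Theta$, its classes are the orbits of $G_{L,y}$, so it is transversal by \eqref{good}. At the root it is not. Hence there are \emph{critical} nodes $w$, for which $\Pi_w$ is not transversal but $\Pi_u$ is transversal for every $u\in\ch(w)$.

By (i) and Lemma~\ref{adjust}, some product $\varphi$ of swaps takes the true cycles of the classes in (i) to the chosen ones. By (L2), it preserves each $L_a$. It fixes $\Theta$ pointwise and so preserves every class of every $\Pi_u$. For $g\in G_L$, let $\tilde g$ be the restriction of $\varphi^{-1}g\varphi$ to $L$. Then $\tilde g$ acts on $A$ as $g$ does and takes $\Pi_u$ to $\Pi_{u^g}$. By (L1), an open node outside the classes in (i) has at most one child meeting $L_a$. Therefore $\tilde g$ is $\cC$-admissible on each $L_a$.

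For a critical node $w$, define $R_w\le\sym(\ch(w))$ as follows. If $w$ is not open, it is the group of allowed permutations. If $w$ is open and, for some labels $i\ne j$, the restrictions of the $\Pi_u$, $u\in\ch(w)$, to $L_i\cup L_j$ are pairwise distinct, then we call $w$ \emph{separated} and put $R_w=\sym(\ch(w))$. Otherwise $R_w=1$.

Consider the pairs $(f,r)$ in which $r\in R_w$ and $f$ is a permutation of $L$ that permutes the $L_a$, is $\cC$-admissible on each of them, and satisfies
\begin{equation}\label{pi}
(\Pi_u)^f=\Pi_{u^r}\qquad\text{for all }u\in\ch(w).
\end{equation}
They form a group. Let $I_w$ be its image in $\sym(A)$.

We first prove that $C\le I_w$. At least two children of $w$ meet $\Theta$. By \eqref{good}, the stabilizer of each such child in $Q=G_{L,w}$ is transitive on $A$. In view of the maps $\tilde g$, it suffices to show that the elements of $Q$ inducing members of $R_w$ are transitive on $A$. This is clear unless $w$ is open and not separated.

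Suppose that it fails in this case. Then the kernel of $Q$ on $\ch(w)$ is normal and intransitive on $A$, so it is trivial on $A$. Thus $Q$ acts on $A$ through the group $\bar Q\le\AGL(1,\ell)$ induced on $\ch(w)$. Two points of $\ch(w)$ have stabilizers in $\bar Q$ of order divisible by $p$. Hence $\bar Q$ is transitive and $p$ divides $\ell-1$. Its translations have order $\ell>p$ and so fix all labels. The $\Pi_u$ are not all equal, since $w$ is critical. So their restrictions to some $L_i\cup L_j$ are not all equal. The translations permute these restrictions cyclically and $\ell$ is prime, so they are pairwise distinct. Thus $w$ is separated, a contradiction.

Next we compute $I_w$. Put
\begin{gather*}
M=\{(u,X):u\in\ch(w),\ X\in\Pi_u\},\\
e(x)=\{(u,X)\in M:x\in X\},\qquad \cE_a=\{e(x):x\in L_a\}.
\end{gather*}
The hypergraphs $\cE_a$ on $M$ are not all equal, because $\Pi_w$ is not transversal. Equality among them is an $I_w$-invariant equivalence relation on $A$, so they are pairwise distinct.

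Fix labels $i\ne j$, using the pair from the definition if $w$ is separated, and fix their images $i',j'$. Take all pairs $(f_0,r)$ in which $f_0$ consists of $\cC$-admissible maps $L_i\to L_{i'}$ and $L_j\to L_{j'}$, $r\in R_w$, and \eqref{pi} holds for the restricted partitions. If there are any, they form a computable coset of a $\Gamma_d$-group: either $R_w\in\Gamma_d$, or $w$ is separated and $f_0$ determines $r$. Each pair induces a permutation of $M$, as the $\Pi_u$ are transversal. We select the pairs that permute the $\cE_a$. They induce a coset of a $\Gamma_d$-subgroup of $\sym(A)$, which contains all elements of $I_w$ taking $(i,j)$ to $(i',j')$. The maps $f$ that lie over this coset and are $\cC$-admissible on each $L_a$ again form a coset of a $\Gamma_d$-group, if there are any. The $\Gamma_d$-algorithms now select the solutions of \eqref{pi}.

So $I_w$ is a union of at most $p^2$ known cosets of a two-point stabilizer, which belongs to $\Gamma_d$. In particular, $I_w$ does not contain $\alt(A)$. We can compute the intersection of the $I_w$ over all critical nodes. For $g\in G_L$, the map $\tilde g$ conjugates $I_w$ to $I_{w^g}$. The intersection is thus normalized by $H$, and Lemma~\ref{find}(iii) applies.
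\end{proof}

We now work inside $Z$. Let $c'$ be the coloring of $Z^2$ that records $c$ and, for both points, the depths of their ancestors in the classes of $S'$. An element of $G$ taking one pair to another of the same $c'$-color fixes each of these classes. So the classes of $c'$ are exactly the $2$-orbits of $G_{S'}$ on $Z$.

Let $W_a$ be the group of $\cC$-admissible permutations of $Z_a$. For $b,b'\ne a$, let $T_a(b,b')$ consist of the elements of $W_a$ that extend to a $\cC$-admissible bijection $Z_a\cup Z_b\to Z_a\cup Z_{b'}$ preserving $c'$. These sets, and the extensions, can be found by the $\Gamma_d$-algorithms.\smallskip

{\bf Claim 2.} {\it If some $T_a(b,b')$ does not contain the identity, then $C$ can be found in polynomial time.}

\begin{proof}
Let $J$ be the subgroup of $G_{S'}$ fixing all labels of classes in $S$ that occur in $Z$. We show that $J$ induces $H$ on $A$. Let $x\in Z_a$, and let $L$ be its $\sigma$-line. If $\tau\in S$ has more than one label in $Z$, then no member of $S'$ precedes $\tau$. By (L1), moving along a $\tau$-line keeps us in $Z$ and changes no other label from $S'$. So there is $y\in Z_a$ with $\lambda_\tau(y)\ne\lambda_\tau(x)$ for all such $\tau$. The group $G_{L,y}$ fixes two labels of each such $\tau$, and hence all of them. Thus $G_{L,y}\le J$. By \eqref{good} it induces $H_a$, and these groups generate $H$.

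By (ii) and Lemma~\ref{adjust}, a product $\varphi$ of swaps on $Z$ takes the true cycles of all classes active for $S'$ to the chosen ones. By (L1), it preserves $c'$ and all labels from $S'$. The group $\tilde J=\varphi^{-1}J\varphi$ on $Z$ therefore preserves $c'$ and induces $H$. Its elements are $\cC$-admissible on each $Z_a\cup Z_b$. Indeed, they preserve the chosen cycles of active classes and fix the labels from $S$, while every other open node has at most two children meeting $Z_a\cup Z_b$.

It follows that the sets $T_a(b,b')$ are nonempty, that $T_a(b,b')T_a(b',b'')=T_a(b,b'')$, and that all constructions below are $H$-equivariant.

Let $W_{a,i}$ be the kernel of $W_a$ on the nodes of depth at most $i$ that meet $Z_a$. Write $b\equiv_i b'$ if $T_a(b,b')$ meets $W_{a,i}$. This is a descending chain of equivalence relations on $A\setminus\{a\}$. The first has one class, and by assumption the last has more. Either Lemma~\ref{find}(i) applies to one of them, or for some $i$ the relation $\equiv_i$ has one class and $\equiv_{i+1}$ is equality.

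In the latter case, let $P_a$ be the group of permutations $\pi$ of $A\setminus\{a\}$ for which some $w\in W_a$ satisfies
\begin{equation}\label{pa}
w\in T_a(b,b^\pi)\,W_{a,i+1}\qquad\text{for all }b\ne a.
\end{equation}
Here $w$ determines $\pi$, so $P_a\in\Gamma_d$. The elements of $\tilde J$ show that $H_a\le P_a$. By Lemma~\ref{find}(ii), it remains to compute $P_a$.

The group $\bar W=W_{a,i}/W_{a,i+1}$ embeds in the product of the groups it induces on the children of the nodes of depth $i$. Each factor has polynomial order. Fix $b_0\ne a$, put $U=T_a(b_0,b_0)$, and let $B$ be the image of $U\cap W_{a,i}$ in $\bar W$. Choose $t_b\in T_a(b_0,b)\cap W_{a,i}$. Any $w$ in \eqref{pa} has the form $ut$ with $u\in U$ and $t\in W_{a,i}$. Since $T_a(b,b')=t_b^{-1}Ut_{b'}$, condition \eqref{pa} becomes
$$
B\,(\bar t_b)^u\,\bar t=B\,\bar t_{b^\pi}\qquad\text{for all }b\ne a.
$$
The $\Gamma_d$-group $U\ltimes\bar W$ acts on the product by $z\mapsto z^u\bar t$ and permutes the right cosets of $B$. Lemma~\ref{cosets} finds the stabilizer of the set of cosets $B\bar t_b$, and its action on this set is $P_a$.
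\end{proof}

We may now assume that for all $b,b'\ne a$ we have a bijection $f^a_{bb'}:Z_b\to Z_{b'}$ which, together with the identity on $Z_a$, is $\cC$-admissible and preserves $c'$. Call $x,x'\in Z_b$ \emph{twins} if $c'(x,y)=c'(x',y)$ for all $y\in Z_a$. The maps $f^b_{aa'}$ show that this does not depend on $a\ne b$. Let $\bar Z_b$ be the set of twin classes, and let $\psi^a_{bb'}:\bar Z_b\to\bar Z_{b'}$ be induced by $f^a_{bb'}$. This bijection is determined by the colors to $Z_a$. Hence the family of these bijections is $G_{S'}$-equivariant, and
\begin{equation}\label{mult}
\psi^a_{bb'}\psi^a_{b'b''}=\psi^a_{bb''}.
\end{equation}

{\bf Claim 3.} {\it If $\psi^a_{bb'}$ depends on $a$ for some $b,b'$, then $C$ can be found in polynomial time.}

\begin{proof}
Let $N$ be the kernel of $G_{S'}$ on $A$. It is the stabilizer of any two labels, so its orbits on $Z_b\times Z_a$, $a\ne b$, are given by $c'$. Call a bijection $\theta:\bar Z_b\to\bar Z_{b'}$ \emph{compatible} if there are $a\ne b$, $a'\ne b'$ and a bijection $\theta':Z_a\to Z_{a'}$ with $c'(x^\theta,y^{\theta'})=c'(x,y)$ for all $x,y$. Using the maps $f$, we can prescribe $a$ and $a'$ arbitrarily. So compatible maps are closed under composition and inversion. They include the $\psi^a_{bb'}$ and the maps induced by $G_{S'}$.

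A compatible permutation $\theta$ of $\bar Z_b$ commutes with each permutation $h$ of $\bar Z_b$ that centralizes $N$. Indeed, take $a=a'$, and for given $x,y$ choose $\nu\in N$ with $(x^\theta,y^{\theta'})=(x^\nu,y^\nu)$. Then
$$
c'(x^{\theta h},y^{\theta'})=c'(x^{h\nu},y^\nu)=c'(x^h,y)=c'(x^{h\theta},y^{\theta'}).
$$
As $y$ is arbitrary, $x^{\theta h}=x^{h\theta}$.

Let $\cG$ be the groupoid generated by the $\psi^a_{bb'}$. Its elements are compatible and commute with $N$. By the preceding paragraph its vertex groups are abelian, and all compatible maps $\bar Z_b\to\bar Z_{b'}$ induce the same isomorphism between them. We may therefore identify the vertex groups with one abelian group $E$. The group $H=G_{S'}/N$ acts on $\cG$ and fixes $E$ pointwise.

Consider the families of maps $\iota_{bb'}:\bar Z_b\to\bar Z_{b'}$ in $\cG$ with $\iota_{bb'}\iota_{b'b''}=\iota_{bb''}$. They form a principal homogeneous space under the $H$-module $E^A/E$ of functions modulo constants. We have $\mathrm H^1(H,E^A/E)=0$. To see this, note that Shapiro's lemma identifies the map $\mathrm H^k(H,E)\to\mathrm H^k(H,E^A)$ with restriction to $H_a$. The inclusion $H_a\le H$ induces an isomorphism of abelianizations. Both groups have cyclic Sylow subgroups, and hence trivial Schur multipliers. By the universal coefficient theorem, restriction is bijective for $k=1,2$, and the long exact sequence gives the assertion. Consequently one of the families $(\iota_{bb'})$ is $H$-invariant.

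Identify $A$ with $\mF_p$. Invariance and \eqref{mult} give a homomorphism $\chi:\mF_p^\times\to E$ such that
\begin{equation}\label{chi}
\psi^a_{bb'}=\chi\Bigl(\frac{b'-a}{b-a}\Bigr)\,\iota_{bb'}.
\end{equation}
By assumption $\chi$ is nontrivial. Put $k=|\ker\chi|$. For fixed $b\ne b'$, as $a$ runs over the other labels, the ratio in \eqref{chi} takes each value other than $0$ and $1$ once.

If $k>1$, then $\iota_{bb'}$ occurs $k-1$ times among the $\psi^a_{bb'}$, and each other value occurs $k$ times. So we can find $\iota_{bb'}$. The relations $\psi^a_{bb'}=\iota_{bb'}$ then give the partitions required in Lemma~\ref{find}(i).

If $k=1$, then the quotients of the $p-2$ maps $\psi^a_{bb'}$ generate $\chi(\mF_p^\times)$, and $\iota_{bb'}$ is the one missing element of their coset. So all values of $\chi$ in \eqref{chi} are known. Fixing $a$ and such a value defines a permutation $b\mapsto b'$, and these permutations make up $H_a$. Thus we find $H$ and $C$.
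\end{proof}

Suppose finally that none of the claims applies, and write $\psi_{bb'}=\psi^a_{bb'}$. Given $b\ne b'$, choose a third label $a$. Let $s$ act as $f^a_{bb'}$ on $Z_b$, as its inverse on $Z_{b'}$, and as the identity on the rest of $D_S$. Every node of $\sigma$ that meets $Z$ also meets $Z_a$, so it is preserved by $s$. Hence $s$ is $\cC_0$-admissible.

The map $s$ preserves $c'$ inside $Z_b$ and $Z_{b'}$. It preserves $c'$ between these sets and every other part of $Z$, because $\psi_{bb'}$ does not depend on the third label. For $x\in Z_b$ and $y\in Z_{b'}$, let $z\in Z_a$ represent the image of the twin class of $x$ under $\psi_{ba}$. Since $\psi_{ba}\psi_{ab'}=\psi_{bb'}$, we have
$$
c'(x,y)=c'(z,y)=c'(z,y^s)=c'(x^s,y^s).
$$
Thus $s$ preserves $c'$ on $Z$. The relation $\approx$ is $G_{S'}$-invariant, so $s$ permutes its classes. Each class contains a fixed point from $Z_a$, and therefore $x^s\approx x$ for all $x\in Z$. So $s$ preserves the $\sigma$-lines and the colors to $\Theta$. It is the required swap.
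\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

Theorem~\ref{main} is a special case of a statement about arbitrary tame classes.

\begin{theorem}\label{general}
Let $\fT$ be a tame class. Given the $2$-orbits of a group $G\in\fK(\fT)$ of degree $n$, one can find generators of $G^{(2)}$ in time $\poly(n)$.
\end{theorem}
\begin{proof}
Construct the tree and the initial linking, and apply Lemma~\ref{stable} until the linking is stable. Consider all pairs $(S,\sigma)$ with $\sigma$ active for $S$. Such a pair is specified by a point of $D_{S\cup\{\sigma\}}$ and the depths of its ancestors in these classes. So there are at most $n^2\log_2n$ pairs. The $G$-orbit of a pair is obtained by moving the point through its orbit and keeping the depths.

Process these orbits in nonincreasing order of $|S|$ and, for equal $|S|$, in nondecreasing order of $|\Omega_\sigma|$. We maintain that $\sigma$ is free on $D_S$ for every pair already processed. Then Theorem~\ref{step} applies to all pairs of the next orbit. If it returns swaps for at least one of them, then conjugation by $G$ shows that all of them are free, and we continue. Otherwise it returns the true cycles of a whole orbit of classes. We then improve the linking, make it stable, and start again. There are fewer than $n$ improvements in total. So in polynomial time we reach a stable linking all of whose classes are free on $\Omega$, with explicit swaps for one class in each orbit.

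Put $K=G^{(2)}$ and compute $K_0=K\cap W(\cC)$ by the $\Gamma_d$-algorithms. We show that $K_0$ and the swaps found on $\Omega$ generate $K$.

The group $K$ preserves the tree, the classes, equality of labels and the lines, and it induces allowed maps at tame nodes. It also preserves $\cC_0$. Indeed, the run of the algorithm depends only on $c$. For $k\in K$, the group $G^k$ belongs to $\fK(\fT)$ and has the same $2$-orbits as $G$. So the cycles found are the true cycles for $G^k$ as well, which means that $\cC_0^k=\cC_0$. In particular, $K$-conjugates of swaps are swaps.

By Lemma~\ref{adjust}, a product $\varphi$ of swaps takes all true cycles to those of $\cC$. Then $G^\varphi\le K_0$, so $K_0$ has the same orbits on classes as $K$. Hence the group generated by $K_0$ and the known swaps contains swaps for every class and every pair of its labels. For any $k\in K$, Lemma~\ref{adjust} gives a product $\varphi'$ of these swaps with $\cC^{k\varphi'}=\cC$. Thus $k\varphi'\in K_0$, as required.
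\end{proof}

To reach all solvable groups, one would have to treat primitive sections of even order and large composite degree. Any tame class of them is covered by Theorem~\ref{general}. The $2$-transitive sections of degree $p^r$, $r>1$, do not form a tame class, and our argument does not extend to them as it stands. It uses the triviality of two-point stabilizers, and it needs the normalizer of the translation group to lie in $\Gamma_d$, which fails for $\AGL(r,p)$ in general.\medskip

{\bf Proof of Theorem~\ref{main}.} The $2$-closure of a group of odd order has odd order, since no $2$-orbit off the diagonal is symmetric. So it is solvable. If the group is primitive, then its coherent configuration has base number at most $3$, and its color-preserving isomorphisms to any coherent configuration can be listed in polynomial time \cite[Theorems~1.1 and~3.5]{P13}. Thus the primitive groups of odd order form a tame class, and Theorem~\ref{general} applies.\qed\medskip

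{\bf Proof of Corollary~\ref{iso}.} Let the Weisfeiler--Leman closure of $X$ be the coherent configuration of $G$. The automorphism group of $X$ is $G^{(2)}$, which is found by Theorem~\ref{main}.

Let $X'$ be another graph. Apply the Weisfeiler--Leman algorithm to both graphs with common canonical color names \cite{Wei}; this does not change the set of isomorphisms. On the disjoint union, give each pair $(x,y)$ joining the two parts a new color that records the colors of $(x,x)$ and $(y,y)$. If $X\cong X'$, then the color classes are the $2$-orbits of $G\wr\sym(2)$. A block of this group lies in one part or is a whole orbit. So its primitive sections are those of $G$ and groups of degree $2$, and Theorem~\ref{main} returns generators, at least one of which interchanges the parts. We therefore run the algorithm up to its time bound, and accept if and only if some returned permutation restricts to an isomorphism from $X$ to $X'$.\qed

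\end{document}
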